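# A short proof of the modular supercongruence for ${}_6F_5$, and its extension modulo $p^5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osburn, Straub and Zudilin proved that a truncated ${}_6F_5$ series is congruent modulo $p^3$ to the $p$th Fourier coefficient of the newform of weight 6 and level 8. We give a short proof whose only input is four classical theta function formulas. The key is an exact identity: up to an elementary factor, every partial sum of the series is a Taylor coefficient of a theta function times the third antiderivative of the newform. In a separate section we refine the method and prove the congruence modulo $p^5$, as conjectured by Mortenson.

## 1. Introduction

Let $q=e^{2\pi i\tau}$ and $\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)$. Put

$$
f=\eta(2\tau)^{12}+32\,\eta(2\tau)^4\eta(8\tau)^8=\sum_{n\ge1}b(n)q^n=q+20q^3-74q^5-24q^7+\cdots .
$$

This is the newform in $S_6(\Gamma_0(8))$, although we use only the displayed formula. Put also

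$$
a_k=\frac{(1/2)_k}{k!}=\prod_{j=1}^k\frac{2j-1}{2j}.
$$

**Theorem A** (Osburn–Straub–Zudilin [OSZ]). *For every odd prime $p$,*

$$
{}_6F_5\!\left[\begin{matrix}\frac12,\frac12,\frac12,\frac12,\frac12,\frac12\\ 1,1,1,1,1\end{matrix}\,\middle|\,1\right]_{p-1}=\sum_{k=0}^{p-1}a_k^6\equiv b(p)\pmod{p^3}.
$$

### Previous work

The proof in [OSZ] is the only earlier proof of Theorem A that I know of. It starts from two substantial results:

- the formula of Frechette, Ono and Papanikolas [FOP] for $b(p)$ in terms of finite field hypergeometric functions, which rests on the Eichler–Selberg trace formula;
- the evaluation of those functions modulo $p^3$ by Osburn and Schneider [OS], which rests on the Gross–Koblitz formula.

The resulting harmonic sums are then treated with three partial fraction expansions, a transformation of Bailey, and a congruence between two Apéry-like sequences.

Mortenson observed numerically that the congruence appears to hold modulo $p^5$ (see [OSZ, §1]). Roberts and Rodriguez Villegas [RRV] relate this exponent to a gap in Hodge numbers. To my knowledge the conjecture has remained open.

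The weight 4 analogue of Theorem A is due to Kilbourn [K]. Chen [C] recently reproved it, together with three related ${}_4F_3$ congruences, by comparing two deformations of the Apéry numbers. That work is the closest in method to ours, since it also avoids point counting by factoring a third-order modular differential operator. Its results concern weight 4 only.

### What is new

1. **A short proof of Theorem A for all odd primes.** The whole proof is §2. It rests on the exact identity of Proposition 2, and uses none of the ingredients of [OSZ] listed above.

2. **A proof of Mortenson's conjecture.** This is §3, which is not needed for Theorem A.

**Theorem B.** *For every odd prime $p$, the congruence of Theorem A holds modulo $p^5$.*

Several tools are borrowed. Multiplying a weight 2 form by a threefold antiderivative and expanding in a modular function is the device of Beukers' proof of Apéry's theorem [B]. He integrates a form of weight 4, whereas we integrate one of weight 6. Lemma 1 is a standard kind of factorization (compare [GZ, Proposition 1] and [C]). Congruence (6) is a form of Morley's congruence [M]. Section 3 uses Frobenius deformations, as in [GZ] and [C], and residues of rational functions, as in [OSZ]. Everything we need is proved below, apart from the classical formulas (J1)–(J4).

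### Notation

Throughout, $p=2m+1$ is an odd prime and congruences between numbers are taken in $\mathbb Z_p$. We write

$$
S=\sum_{k=0}^m a_k^6,\qquad M=\frac{(-4)^m}{a_m},\qquad \sigma=\sum_{j=1}^m\frac1{(2j-1)^2}.
$$

Since $p\mid a_k$ for $m<k<p$, the sum in Theorem A is congruent to $S$ modulo $p^6$. It therefore suffices to prove both theorems for $S$.

## 2. Proof of Theorem A

### 2.1. Classical formulas

For $\operatorname{Im}\omega>0$ put $Q=e^{\pi i\omega}$. Let $\theta(\omega)=\sum_{n\in\mathbb Z}Q^{n^2}$, and let $\lambda(\omega)$ be the modular lambda function. We use the following formulas.

**(J1)** With products over $n\ge1$,

$$
\theta=\prod(1-Q^{2n})(1+Q^{2n-1})^2,\qquad
\lambda=16Q\prod\Big(\frac{1+Q^{2n}}{1+Q^{2n-1}}\Big)^{8},\qquad
1-\lambda=\prod\Big(\frac{1-Q^{2n-1}}{1+Q^{2n-1}}\Big)^{8}.
$$

**(J2)** $\lambda(-1/\omega)=1-\lambda(\omega)$ and $\theta(-1/\omega)^4=-\omega^2\theta(\omega)^4$.

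**(J3)** $Q\,d\lambda/dQ=\lambda(1-\lambda)\theta^4$.

**(J4)** $\theta^4=\sum_{k\ge0}a_k^3\,\big(4\lambda(1-\lambda)\big)^k$ for small $|Q|$.

The first three are Jacobi's; see [BB, Chapters 2 and 3], where $\lambda=k^2$ and $\theta^2=2K/\pi$. The fourth is Jacobi's formula $\theta^2={}_2F_1(\frac12,\frac12;1;\lambda)$, squared by means of Clausen's identity; see [BB, Theorem 5.7].

Take $\omega=4\tau+1$, so that $Q=-q^2$, and put

$$
x=\frac{\eta(4\tau)^{12}}{\eta(2\tau)^{12}}=q\prod_{n\ge1}(1+q^{2n})^{12},\qquad F=\theta^4,\qquad s=1-2\lambda,\qquad D=q\frac{d}{dq}.
$$

The products (J1) become

$$
F=\frac{\eta(2\tau)^8}{\eta(4\tau)^4},\qquad s=1+32\,\frac{\eta(8\tau)^8}{\eta(2\tau)^8},\qquad 4\lambda(1-\lambda)=-64x^2 .
$$

In particular $xF^3=\eta(2\tau)^{12}$ and $s^2=1+64x^2$. The definition of $f$, formula (J3) and formula (J4) now give, respectively,

$$
f=xsF^3,\qquad Dx=xsF,\qquad F=\sum_{k\ge0}(-64)^ka_k^3\,x^{2k}. \tag{1}
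$$

Since $x\in q+q^2\mathbb Z[[q]]$, we also have $q\in x+x^2\mathbb Z[[x]]$.

Let $\vartheta=x\,d/dx$ and $L=\vartheta^3+64x^2(\vartheta+1)^3$. Thus

$$
Lx^n=n^3x^n+64(n+1)^3x^{n+2}. \tag{2}
$$

**Lemma 1.** *We have the identity of differential operators $L(Fw)=\dfrac{D^3w}{sF^2}$.*

*Proof.* By (1), (2) and the relation $2k\,a_k=(2k-1)a_{k-1}$, we have $LF=0$. By analytic continuation this holds on the whole upper half-plane.

In terms of $t=4\lambda(1-\lambda)$ we have $\vartheta=2t\,d/dt$ and $L=\vartheta^3-t(\vartheta+1)^3$. So any substitution that fixes $t$ carries solutions of $L$ to solutions. By (J1) and (J2), both $\omega\mapsto-1/\omega$ and $\omega\mapsto\omega+2$ fix $t$. Hence $L$ kills $F$, $\omega^2F$ and $(\omega+2)^2F$.

The third-order operator $w\mapsto L(Fw)$ therefore kills $1$, $\tau$ and $\tau^2$, so it is a function times $D^3$. Since $\vartheta=(sF)^{-1}D$, that function is $(1+64x^2)F/(sF)^3=1/(sF^2)$. ∎

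### 2.2. An exact formula for the partial sums

Define rational numbers $y_n$ by

$$
y=F\sum_{n\ge1}\frac{b(n)}{n^3}\,q^n=\sum_{n\ge1}y_nx^n. \tag{3}
$$

**Proposition 2.** *For every integer $n\ge0$,*

$$
\sum_{k=0}^n a_k^6=\frac{a_n^3}{(-64)^n}\,(2n+1)^3\,y_{2n+1}.
$$

*Proof.* By Lemma 1 and (1),

$$
Ly=\frac{f}{sF^2}=xF.
$$

Comparing coefficients of $x^{2k+1}$, for $k\ge1$, gives

$$
(2k+1)^3y_{2k+1}+64(2k)^3y_{2k-1}=(-64)^ka_k^3 .
$$

Let $c_n$ denote the right-hand side of the proposition. Multiply the last equation by $a_k^3/(-64)^k$ and use $2k\,a_k=(2k-1)a_{k-1}$. The result is $c_k-c_{k-1}=a_k^6$. Since $c_0=y_1=1$, the proposition follows. ∎

### 2.3. Reduction modulo $p^3$

Taking $n=m$ in Proposition 2 gives

$$
M^3S=p^3y_p. \tag{4}
$$

We have $Fq^n\in x^n+x^{n+1}\mathbb Z[[x]]$. So in (3), the terms with $n<p$ contribute $p$-integral numbers to $y_p$. The term $n=p$ contributes $b(p)/p^3$, and later terms contribute nothing. Hence

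$$
p^3y_p\equiv b(p)\pmod{p^3}. \tag{5}
$$

It remains to show that

$$
M^3\equiv1\pmod{p^3}. \tag{6}
$$

The numbers $p\pm(2j-1)$, for $1\le j\le m$, are exactly $2,4,\dots,4m$. Therefore

$$
\prod_{j=1}^m\Big(1-\frac{p^2}{(2j-1)^2}\Big)=\frac{(-4)^m(2m)!}{\big(1\cdot3\cdots(2m-1)\big)^2}=M, \tag{7}
$$

and so $M^3\equiv1-3p^2\sigma\pmod{p^3}$. The terms of $\sigma$ run once through the nonzero squares modulo $p$. Thus

$$
3\sigma\equiv3\sum_{j=1}^m j^2=p\cdot\frac{m(m+1)}2\equiv0\pmod p .
$$

This proves (6), including for $p=3$. Together, (4), (5) and (6) give $S\equiv b(p)\pmod{p^3}$. **Theorem A is proved.** ∎

**Example.** We have $x=q+12q^3+\cdots$ and $F=1-8q^2+\cdots$, so $y_3=\frac{20}{27}-20$. For $p=3$, identity (4) reads $(-8)^3\cdot\frac{65}{64}=20-27\cdot20$.

**Remark.** Replace $f$ by $xF^2=\eta(2\tau)^4\eta(4\tau)^4$. Then $Ly=x/s=\sum_k(-64)^ka_kx^{2k+1}$, and the same argument applies with $a_k^4$ in place of $a_k^6$. This proves Kilbourn's theorem [K].

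## 3. The congruence modulo $p^5$

For $p=3$ and $p=5$, Theorem B is a direct calculation of $S-b(p)$:

$$
\frac{65}{64}-20=-\frac{5\cdot3^5}{2^6},\qquad \frac{266969}{2^{18}}+74=\frac{6293\cdot5^5}{2^{18}}.
$$

From now on $p\ge7$. Put $h=p/2$ and $R=\mathbb Z_p[[z]]$. Elements of $R$ can be evaluated at, and translated by, elements of $p\mathbb Z_p$.

For $0\le k\le m$, the rational function

$$
a_k(z)=\prod_{j=1}^k\frac{2j-1+z}{2j+z}
$$

is a unit of $R$. Replacing $j$ by $m+1-j$ in the product shows that

$$
a_{m-k}(-z-p)=\frac{a_k(z)}{a_m(z)}. \tag{8}
$$

Define

$$
V_k(z)=a_k(z-h)\,a_{m-k}(-z-h)=\frac{a_k(z-h)^2}{a_m(z-h)},\qquad T(z)=(-64)^m\sum_{k=0}^mV_k(z)^3 .
$$

The function $T$ is even, because $V_k(-z)=V_{m-k}(z)$. Moreover

$$
T(h)=M^3S. \tag{9}
$$

We compute $T$ modulo $p^5$ in two ways (Lemmas 3 and 5) and compare the results.

### 3.1. The modular computation

**Lemma 3.** *There are $u,v\in\mathbb Z_p$ such that, for every odd integer $r$,*

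$$
T(rh)\equiv b(p)+u\,(1+3r^2)+v\,(1+6r^2+r^4)\pmod{p^5}.
$$

*Proof.* For $\alpha\in p\mathbb Z$ put

$$
\Phi_\alpha=\sum_{k=0}^m(-64)^ka_k(\alpha)^3x^{2k+\alpha}.
$$

By (2), $L\Phi_\alpha=\alpha^3x^\alpha+O(x^{\alpha+p})$. Lemma 1 then gives

$$
D^3(\Phi_\alpha/F)=\alpha^3sF^2x^\alpha+O(q^{\alpha+p}).
$$

Write $sF^2(x/q)^\alpha=\sum_{n\ge0}e_n(\alpha)q^n$. By the binomial theorem, $e_n$ is a polynomial with coefficients in $\mathbb Z_p$ when $n<p$. Since $\Phi_\alpha/F$ has leading term $q^\alpha$, we obtain

$$
\frac{\Phi_\alpha}{F}=q^\alpha\Big(1+\alpha^3\sum_{n=1}^{p-1}\frac{e_n(\alpha)}{(n+\alpha)^3}\,q^n+O(q^p)\Big). \tag{10}
$$

Take $\alpha=(r-1)h$ and $\beta=-(r+1)h$. Both lie in $p\mathbb Z$, and $\alpha+\beta=-p$. By (1) we have $F^2dx=f\,dq/q$. The definition of $T$ and the invariance of residues under a change of variable give

$$
T(rh)=\operatorname*{Res}_{x=0}\ \Phi_\alpha\Phi_\beta\,dx=\operatorname*{Res}_{q=0}\ \frac{\Phi_\alpha}F\,\frac{\Phi_\beta}F\,f\,\frac{dq}q .
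$$

Insert (10). The terms $O(q^p)$ do not contribute, because $f=O(q)$. Hence

$$
T(rh)\equiv b(p)+\alpha^3U(\alpha)+\beta^3U(\beta)\pmod{p^6},
$$

where

$$
U(z)=\sum_{n=1}^{p-1}\frac{b(p-n)\,e_n(z)}{(n+z)^3}\in R .
$$

Modulo $p^5$, this is $b(p)+U(0)(\alpha^3+\beta^3)+U'(0)(\alpha^4+\beta^4)$. Finally,

$$
\alpha^3+\beta^3=-2h^3(1+3r^2),\qquad \alpha^4+\beta^4=2h^4(1+6r^2+r^4).\qquad∎
$$

### 3.2. The elementary computation

Put $\rho=\sum_{j=1}^m(2j)^{-2}$. Since $p\neq3$, §2.3 shows that $\sigma\equiv0\pmod p$.

**Lemma 4.** *We have $M\equiv1-p^2\sigma\pmod{p^5}$ and $\rho\equiv7\sigma\pmod{p^3}$.*

*Proof.* Since $p-1\nmid4$,

$$
\sum_{j=1}^m(2j-1)^{-4}\equiv\sum_{j=1}^m(2j)^{-4}\equiv\frac12\sum_{i=1}^{p-1}i^{-4}\equiv0\pmod p. \tag{11}
$$

Expanding (7) gives

$$
M\equiv1-p^2\sigma+\frac{p^4}2\Big(\sigma^2-\sum_{j=1}^m(2j-1)^{-4}\Big)\equiv1-p^2\sigma\pmod{p^5}.
$$

Next let $K(z)=\sum_{j=1}^m(2j-z)^{-2}\in R$, so that $K(0)=\rho$ and $K(p)=\sigma$. By (11), the coefficient of $z^2$ in $K$ is divisible by $p$. Hence $K(0)+K(2p)\equiv2K(p)\pmod{p^3}$.

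Split $\sum_{i=1}^{p-1}i^{-2}$ first by the parity of $i$, and then according to whether $i\le m$. This gives

$$
\rho+\sigma=4K(0)+4K(2p)\equiv8\sigma\pmod{p^3}.\qquad∎
$$

**Lemma 5.** *For every $z\in p\mathbb Z_p$ we have $T(z)\equiv T(0)(1-9\sigma z^2)\pmod{p^5}$.*

*Proof.* Until the last step, $z$ is an indeterminate and congruences are taken in $R$. Put

$$
E(z)=a_m(z)\,a_m(-z)=\frac{a_m(z)}{a_m(z-p)},
$$

where the second equality follows from (8). Thus $E$ is even and lies in $1+pR$. Every element of the group $1+pR$ has a unique square root in that group, so $G=E^{3/2}T$ is an even element of $R$. We claim that

$$
[z^2]\,G\equiv0\pmod{p^3},\qquad [z^4]\,G\equiv0\pmod p, \tag{12}
$$

where $[z^n]$ denotes the coefficient of $z^n$.

*Step 1: two polynomials.* Let

$$
A(X)=\prod_{j=1}^m(X-2j+1),\qquad B(X)=\prod_{j=0}^m(X-2j).
$$

For $0\le k\le m$ write $A_k=A(2k+z)$ and $B_k=B(2k+z)$. Both $A_k$ and $B_k/z$ are units of $R$. Put

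$$
W_k=\frac{zA_k}{B_k}=a_k(z)\,a_{m-k}(-z)=\frac{a_k(z)\,a_k(z-p)}{a_m(z-p)}. \tag{13}
$$

Then $W_k\equiv V_k\pmod p$. Since $AB\equiv X^p-X\pmod p$, we have $A_kB_k/z\equiv z^{p-1}-1\pmod p$. As $p\ge7$, it follows that

$$
V_k\equiv-A_k^2\quad\text{and}\quad V_k^3\equiv\frac{z^5A_k}{B_k^5}\qquad \bmod (p,z^5). \tag{14}
$$

*Step 2: the coefficient of $z^4$.* By (14), $[z^4]\,E^{3/2}V_k^3$ is congruent modulo $p$ to the residue of $A/B^5$ at $X=2k$. The points $0,2,\dots,2m$ are all the poles of $A/B^5$, and this function is $O(X^{-2})$ at infinity. So the residues sum to zero, which proves the second half of (12).

*Step 3: the coefficient of $z^2$.* By (13) and Taylor's formula,

$$
W_k^2=E(z)\,V_k(z+h)\,V_k(z-h)\equiv E\,V_k^2\,\big(1+h^2(V_k'/V_k)'\big)\pmod{p^3}.
$$

Divide by $V_k^2$ and raise to the power $3/2$ in $1+pR$. By (14), $(V_k'/V_k)'\equiv2(A_k'/A_k)'$ modulo $(p,z^3)$. Hence

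$$
E^{3/2}V_k^3\equiv W_k^3\big(1-3h^2(A_k'/A_k)'\big)=z^3\,\frac{C(2k+z)}{B(2k+z)^3}\qquad\bmod(p^3,z^3),
$$

where $C=A^3-3h^2\big(A^2A''-A(A')^2\big)$ is a polynomial of degree $3m$.

So $[z^2]\,E^{3/2}V_k^3$ is congruent modulo $p^3$ to the residue of $C/B^3$ at $X=2k$. These residues also sum to zero, since $C/B^3=O(X^{-3})$ at infinity. This completes the proof of (12).

*Step 4: evaluation.* Now let $z\in p\mathbb Z_p$. Since $G$ is even, (12) gives $G(z)\equiv G(0)\pmod{p^5}$. The series $E/E(0)$ is even, and its nonconstant coefficients are divisible by $p$. Therefore, by Lemma 4,

$$
\frac{E(z)}{E(0)}=\prod_{j=1}^m\frac{1-z^2/(2j-1)^2}{1-z^2/(2j)^2}\equiv1+(\rho-\sigma)z^2\equiv1+6\sigma z^2\pmod{p^5}.
$$

Since $p^3\mid\sigma z^2$, we conclude that

$$
T(z)\equiv T(0)\,(1+6\sigma z^2)^{-3/2}\equiv T(0)(1-9\sigma z^2)\pmod{p^5}.\qquad∎
$$

### 3.3. Proof of Theorem B

By Lemmas 3 and 5, for every odd integer $r$,

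$$
T(0)(1-9\sigma h^2r^2)\equiv b(p)+u(1+3r^2)+v(1+6r^2+r^4)\pmod{p^5}.
$$

Both sides are polynomials in $r$ of degree at most 4, and the values $r=1,3,5,7,9$ are distinct modulo $p$. So the coefficients agree modulo $p^5$. The coefficients of $r^4$, $r^2$ and $1$ give, in turn,

$$
v\equiv0,\qquad u\equiv-3\sigma h^2\,T(0),\qquad b(p)\equiv T(0)(1+3\sigma h^2)\pmod{p^5}.
$$

Recall that $p^3\mid\sigma h^2$. By (9), Lemma 5 and Lemma 4,

$$
M^3S=T(h)\equiv T(0)(1-9\sigma h^2)\equiv b(p)(1-12\sigma h^2)=b(p)(1-3p^2\sigma)\equiv M^3\,b(p)\pmod{p^5}.
$$

Since $M$ is a $p$-adic unit, $S\equiv b(p)\pmod{p^5}$. ∎
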